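\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks[4]

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\lam}{\lambda}
\newcommand{\var}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}

\title[Sharp symmetry threshold]
{A Sharp Symmetry Threshold for the Weighted $N$-Liouville Equation}
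\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finite-mass solutions of $-\Delta_Nw=|x|^{N\alpha}e^w$ in $\RN$, with $N\ge3$ and $\alpha>0$. If $(1+\alpha)^{N-1}\le2$, every even solution is radial. If $(1+\alpha)^{N-1}>2$, nonradial solutions exist, with the possible exception of one value of $\alpha$ in each of the dimensions three and four. They can be chosen even for all but two values of $\alpha$, so the threshold is sharp. In contrast with the plane, symmetry breaks on a half-line of exponents, and it does so before the radial solution degenerates. For small $\alpha>0$ we classify all solutions without a symmetry assumption. We also find the exact range of validity of a weighted Onofri inequality for even functions.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:introduction}

By the theorem of Chen and Li~\cite{ChenLi}, the finite-mass solutions of $-\Delta w=e^w$ in $\R^2$ are the translations and dilations of one radial function. Prajapat and Tarantello~\cite{PT} solved the same problem for $-\Delta w=|x|^{2\alpha}e^w$, $\alpha>-1$. For $\alpha\ne0$, nonradial solutions exist exactly when $\alpha$ is a positive integer. These solutions are the blow-up profiles at a conical singularity.

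The conformally invariant quasilinear version of this equation is
\begin{equation}\label{maineq}
 -\Delta_Nw=|x|^{N\alpha}e^w\quad\text{ in }\,\RN,\qquad
 \int_{\RN}|x|^{N\alpha}e^w\,\d x<\infty,
\end{equation}
where $\Delta_Nw=\diver(|\nabla w|^{N-2}\nabla w)$. A solution always means a weak solution in $W^{1,N}_{loc}(\RN)$. Throughout the paper $N\ge3$, and we write
\[
 n=N-1,\qquad q=\frac Nn,\qquad \lam=Nq,\qquad \beta=1+\alpha .
\]
The function
\[
 U_\alpha(x)=\ln\frac{N\beta^N\lam^n}{(1+|x|^{q\beta})^N}
\]
solves \eqref{maineq}, and the equation is preserved by the dilations $w\mapsto w(\kappa\,\cdot)+N\beta\ln\kappa$, $\kappa>0$.

Esposito~\cite{E18} classified the solutions for $\alpha=0$. In~\cite{E21} he showed that every solution of \eqref{maineq} has the mass and the decay of $U_\alpha$:
\begin{equation}\label{eq:esposito}
\begin{gathered}
 \int_{\RN}|x|^{N\alpha}e^w\,\d x=M_\alpha:=|\Sn|(\lam\beta)^n,\\
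 w+\lam\beta\ln|x|=O(1),\quad
 |x|\,\big|\nabla(w+\lam\beta\ln|x|)\big|\to0\quad\text{ as }\,|x|\to\infty.
\end{gathered}
\end{equation}
Ciraolo, Esposito, and Li~\cite{CEL} proved by a $P$-function argument that the dilations of $U_\alpha$ are the only solutions for $-1<\alpha<0$. Anisotropic classifications are due to Ciraolo and Li~\cite{CL} for $\alpha=0$ and to Xue and Zhu~\cite{XZ} for $\alpha<0$. For sign-changing coefficients $V$ in place of $|x|^{N\alpha}$, Liu, Tang, and Wang~\cite{LTW} obtained rigidity by playing a sharp lower bound for the mass against the Pohozaev identity, under the condition $x\cdot\nabla V\le0$.

In all these rigidity theorems the coefficient does not increase along rays. For $\alpha>0$ the metric $|x|^{2\alpha}|\d x|^2$ is a cone of nonpositive curvature, and its centered balls are not isoperimetric. The linearization at $U_\alpha$ acquires a nonradial kernel at the values
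\[
 \alpha_k=\sqrt{\frac{k(k+N-2)}{N-1}}-1,\qquad k=2,3,\dots,
\]
which reduce to the positive integers when $N=2$. Nonradial solutions associated with these degenerate values were obtained by Dai, Duan, Gui, and Li~\cite{DDGL}. Two questions remain.
\begin{itemize}
\item[(Q1)] Does the classification persist beyond $\alpha=0$, and how far?
\item[(Q2)] Are nonradial solutions tied to the values $\alpha_k$, as they are in the plane?
\end{itemize}

Both questions lead to the exponent
\[
 \alpha_*=2^{1/(N-1)}-1\in(0,\alpha_2),
\]
at which $M_\alpha=2M_0$. A function $w$ is called \emph{even} if $w(-x)=w(x)$.

\begin{thm}\label{thm:rigidity}
Let $0<\alpha\le\alpha_*$. Then every even solution of \eqref{maineq} is a dilation of $U_\alpha$.
\end{thm}

The next theorem shows that $\alpha_*$ is optimal and answers (Q2) in the negative.

\begin{thm}\label{thm:existence}
Let $\alpha>\alpha_*$. If $N\in\{3,4\}$, assume also that $\alpha\ne\alpha_2$. Then \eqref{maineq} has a nonradial solution. It can be chosen even whenever $\alpha\ne\alpha_2$ and $(1+\alpha)^{N-1}\ne4$.
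\end{thm}

\begin{rem}
For $N=2$ the formulas give $\alpha_*=\alpha_2=1$. For $N=3$ they give $\alpha_*=\sqrt2-1$ and $\alpha_2=\sqrt3-1$. As $N\to\infty$, we have $\alpha_*\to0$ and $\alpha_2\to\sqrt2-1$. For $\alpha_*<\alpha<\alpha_2$, the function $U_\alpha$ is a strict local minimizer of the energy among even functions, modulo dilations; see Lemma~\ref{lem:geometry}. The threshold therefore cannot be detected by linearizing at $U_\alpha$.
\end{rem}

The first part of the following theorem carries the classification of~\cite{CEL} past $\alpha=0$ with no symmetry assumption. The second part describes how the nonradial solutions disappear at $\alpha_*$.

\begin{thm}\label{thm:endpoints}
\textup{(i)} There is $\var_N>0$ such that, for $0<\alpha<\var_N$, every solution of \eqref{maineq} is a dilation of $U_\alpha$.

\textup{(ii)} Let $w_j$ be nonradial even solutions with exponents $\alpha^{(j)}\to\alpha_*$. After dilations and passage to a subsequence, there is $p\ne0$ such that
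\[
 |x|^{N\alpha^{(j)}}e^{w_j}\,\d x\rightharpoonup M_0(\delta_p+\delta_{-p}).
\]
\end{thm}

The same exponent governs a sharp functional inequality. Set $a(\xi)=|\xi|^{N-2}\xi$ and
\[
 \cR(\xi,\eta)=\frac{|\xi+\eta|^N-|\xi|^N}{N}-a(\xi)\cdot\eta,\qquad
 \d\nu_\alpha=M_\alpha^{-1}|x|^{N\alpha}e^{U_\alpha}\,\d x .
\]

\begin{cor}\label{cor:onofri}
Let $\alpha\ge0$. The inequality
\begin{equation}\label{eq:onofri}
 \ln\int_{\RN}e^\varphi\,\d\nu_\alpha-\int_{\RN}\varphi\,\d\nu_\alpha
 \le\frac1{M_\alpha}\int_{\RN}\cR(\nabla U_\alpha,\nabla\varphi)\,\d x
\end{equation}
holds for all even $\varphi\in C_c^\infty(\RN)$ if and only if $\alpha\le\alpha_*$. For $\alpha>\alpha_*$ it fails even after any constant is added to the right-hand side.
\end{cor}

For $\alpha=0$ this is the inequality of Del Pino and Dolbeault~\cite{DD}, which needs no symmetry. The gain of a factor two in the mass for even functions goes back to Moser~\cite{Moser} on $\mathbb S^2$.

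\begin{rem}
We do not know whether evenness can be dropped from Theorem~\ref{thm:rigidity} for $\var_N\le\alpha\le\alpha_*$. The constant $\var_N$ comes from compactness and is not explicit. The existence of nonradial solutions for the two pairs $(N,\alpha)=(3,\sqrt3-1)$ and $(4,\sqrt{8/3}-1)$ is also left open.
\end{rem}

The main point for (Q1) is Proposition~\ref{prop:cone}: up to $\alpha=\alpha_*$, centered balls of the cone remain isoperimetric among even sets. We deduce this from Viana's solution of the isoperimetric problem in real projective space~\cite{Viana}, by a slicing argument of the kind used by Morgan and Ritor\'e~\cite{MR}. The passage from isoperimetry and the mass formula to symmetry is the method of Lions~\cite{Lions}; see also~\cite{CK,E18}.

For (Q2) there are two difficulties. The energy is unbounded below, and the equation sits exactly at the mass for which it is dilation invariant. We fix the scale by a penalty term, which vanishes at critical points. For $\alpha<\alpha_2$ we apply Struwe's monotonicity method~\cite{Struwe,Jeanjean} with $\alpha$ itself as the parameter. This controls only the angular derivatives, and Proposition~\ref{prop:coercive} shows that such control suffices. Blow-up is then excluded by choosing a symmetry group whose orbits cannot carry the mass $M_\alpha$. For $\alpha>\alpha_2$ we minimize over functions that are monotone in the latitude, a device used for supercritical problems in annuli in~\cite{BCNW}.

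Section~\ref{sec:rigidity} contains the isoperimetric inequalities and the proof of Theorem~\ref{thm:rigidity}. Section~\ref{sec:energy} treats the energy, its second variation, and compactness. Theorem~\ref{thm:existence} is proved in Section~\ref{sec:existence}, and Theorem~\ref{thm:endpoints} and Corollary~\ref{cor:onofri} in Section~\ref{sec:consequences}.

\section{Projective isoperimetry and the symmetry threshold}\label{sec:rigidity}

From now on $\alpha\ge0$. Solutions then belong to $C^1(\RN)$ by Trudinger's inequality and the estimates of~\cite{Serrin,Tolksdorf}. Constants may depend on $N$ and on an upper bound for $\beta$.

\subsection{Cylindrical variables and integral identities}

Let $\sigma$ be the invariant probability measure on $\Sn$ and let $\cC=\R\times\Sn$. Integrals with no indicated measure are taken with respect to $\d t\,\d\sigma$. Set
\[
 t=\beta\ln|x|,\quad \theta=\frac x{|x|},\quad
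 w(x)=-\lam v(t,\theta)+\ln(N\beta^N\lam^n),\quad
 Dv=D_\beta v=(v_t,\beta^{-1}\nabla_\theta v).
\]
Thus $D$ is the gradient of the metric $\d t^2+\beta^2\d\theta^2$. We write $\e=Dt=(1,0)$. Equation~\eqref{maineq} becomes
\begin{equation}\label{eq:cylinder}
 \int_{\cC}a(Dv)\cdot D\psi=-\int_{\cC}\varrho\,\psi,\qquad
 \varrho:=Ne^{Nt-\lam v},
\end{equation}
for all $\psi$ that are Lipschitz and compactly supported as functions of $x\in\RN$. Moreover, $|x|^{N\alpha}e^w\,\d x=M_\alpha\varrho\,\d t\,\d\sigma$. We also call $v$ a solution. Dilations act by $v\mapsto v(t+s,\theta)-s/q$, and they translate $\varrho$.

The solution $U_\alpha$ corresponds to a function $v_0$ that does not depend on $\beta$:
\begin{equation}\label{eq:v0}
 v_0=\frac1q\ln(1+e^{qt}),\qquad y:=v_0'\in(0,1),\qquad
 y'=qy(1-y),\qquad \varrho_0=(y^n)'=Ny^n(1-y).
\end{equation}
By \eqref{eq:esposito} and the regularity at the origin, every solution satisfies
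\begin{equation}\label{eq:ends}
 \int_{\cC}\varrho=1,\qquad v-v_0\in L^\infty(\cC),\qquad
 D(v-v_0)\to0\ \text{ uniformly as }\,|t|\to\infty.
\end{equation}

\begin{lem}\label{lem:identities}
Let $v$ be a solution. Set $Y(T)=\int_{\{t<T\}}\varrho$ and $\sM(\tau)=\int_{\{v<\tau\}}\varrho$. For all $t,\tau\in\R$ and $h>0$,
\begin{gather}
 \int_{\Sn}|Dv|^{N-2}v_t\,\d\sigma=Y(t),\qquad
 \int_{\Sn}\big(\lam|Dv|^{N-2}v_t^2-q|Dv|^N+\varrho\big)\,\d\sigma=NY(t),
 \label{eq:pohozaev}\\
 \int_{\{\tau<v<\tau+h\}}|Dv|^N=\int_\tau^{\tau+h}\sM(s)\,\d s\le h.
 \label{eq:layer}
\end{gather}
If $\alpha>0$, then
\begin{equation}\label{eq:balance}
 \int_{\cC}e^{-t/\beta}\,\theta\,\varrho=0.
\end{equation}
If $v$ is radial, then it is a dilation of $v_0$.
\end{lem}

\begin{proof}
Testing \eqref{eq:cylinder} with functions of $t$ gives the first identity in \eqref{eq:pohozaev}. Testing with $\min\{(\tau+h-v)_+,h\}$ gives \eqref{eq:layer}.

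The local Pohozaev identities hold for $C^1$ weak solutions away from the origin; see~\cite[Lemma~4.1]{LTW}. The identity for dilations reads
\[
 \diver\Big(v_t\,a(Dv)-\frac1N|Dv|^N\e\Big)=\varrho v_t=\frac{N\varrho-\varrho_t}{\lam}.
\]
Since $Dv$ and $\varrho$ vanish at $t=-\infty$, integration gives the second identity in \eqref{eq:pohozaev}. Integrate the identity for translations over $\{r<|x|<R\}$. By \eqref{eq:esposito}, the boundary terms are $O(r^n)+O(R^{-1})$. Hence $\int_{\RN}\nabla(|x|^{N\alpha})e^w\,\d x=0$, which is \eqref{eq:balance}.

If $v$ is radial, then $z=v'=Y^{1/n}>0$, and \eqref{eq:pohozaev} gives $(z^n)'=\varrho=Nz^n(1-z)$. Thus $z$ is a translate of $y$, and $\varrho$ is a translate of $\varrho_0$.
\end{proof}

\subsection{Isoperimetric inequalities for even sets}

Let $P(A)$ be the perimeter of $A\subset\Sn$ divided by $|\Sn|$, and let $I(s)$ be the value of $P$ on a spherical cap of measure $\sigma=s$.

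We use the following theorem of Viana~\cite{Viana}: the isoperimetric regions of the round space $\R P^n$ are tubular neighborhoods of projective subspaces $\R P^j$, $0\le j\le n-1$. The case $n=2$ is classical, and the case $n=3$ is due to Ritor\'e and Ros~\cite{RR}.

\begin{lem}\label{lem:sphere}
If $A=-A\subset\Sn$ and $0<\sigma(A)<1$, then $P(A)>2^{1/n}I(\sigma(A))$.
\end{lem}

\begin{proof}
Put $d=n-1$. By Viana's theorem we may assume that $A$ is the tube of radius $r\in(0,\pi/2)$ about a great sphere $\mathbb S^j$. Its perimeter is $p=c\sin^ir\cos^jr$, where $i+j=d$. Its measure $s$ satisfies $\d s/\d r=p$. Regard $p$ as a function of $s\in(0,1)$. Then $p'=i\cot r-j\tan r$ and
\begin{equation}\label{eq:profiles}
 pp''+\frac{(p')^2}d=-d-\frac{ij}d(\cot r+\tan r)^2,\qquad
 II''+\frac{(I')^2}d=-d,
\end{equation}
where the second identity comes from the same computation for a cap. For any positive function $f$,
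\begin{equation}\label{eq:power}
 (f^{n/d})''=\frac nd\,f^{n/d-2}\Big(ff''+\frac{(f')^2}d\Big).
\end{equation}

Suppose that $j=0$, so that $A$ consists of two caps. The function $I^{n/d}$ is strictly concave and vanishes at zero. Hence $p(s)=2I(s/2)>2^{1/n}I(s)$. The case $i=0$ follows by taking complements.

Suppose that $i,j\ge1$. Then $d\ge2$ and $4ij/d\ge2$, so the first expression in \eqref{eq:profiles} is at most $-d-2$. For $\tilde I=2^{1/n}I$, the corresponding expression equals $-2^{2/n}d$. This exceeds $-d-2$, because $2^{2/n}\le1+2/n$. Since $n/d-2<0$, formula \eqref{eq:power} shows that $p^{n/d}-\tilde I^{n/d}$ has negative second derivative wherever it is nonpositive. It therefore has no nonpositive interior minimum. As it vanishes at $s=0$ and $s=1$, it is positive on $(0,1)$.
\end{proof}

For $\Omega\subset\cC$, define
\[
 \sV(\Omega)=N\int_\Omega e^{Nt},\qquad
 \sP_\beta(\Omega)=\int_{\cC}e^{nt}\,|D_\beta\mathbf 1_\Omega|.
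\]
In the variable $x$, these are constant multiples of the volume with density $|x|^{N\alpha}$ and of the perimeter with density $|x|^{n\alpha}$. The sets $\{t<T\}$ satisfy $\sP_\beta^q=\sV$.

\begin{prop}\label{prop:cone}
Let $\beta^n\le2$. Let $\Omega\subset\cC$ be even in $\theta$ and bounded above in $t$, with $\sP_\beta(\Omega)<\infty$. Then $\sP_\beta(\Omega)^q\ge\sV(\Omega)$. If equality holds, then $\Omega$ is radial up to a null set.
\end{prop}

\begin{proof}
Let $\Omega_t\subset\Sn$ be the slices of $\Omega$, and set $s(t)=\sigma(\Omega_t)$. By slicing of $BV$ functions, the projection of $|\partial_t\mathbf 1_\Omega|$ to $\R$ dominates the measure $|s'|$. The projection of $|\nabla_\theta\mathbf 1_\Omega|$ equals $P(\Omega_t)\,\d t$. The triangle inequality for vector measures and Lemma~\ref{lem:sphere} give
\begin{equation}\label{eq:slicing}
 \sP_\beta(\Omega)\ge\int_\R e^{nt}\big|\big(s',\beta^{-1}P(\Omega_t)\,\d t\big)\big|
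 \ge\int_\R e^{nt}\big|\big(s',I(s)\,\d t\big)\big|.
\end{equation}
The second inequality is strict unless $s(t)\in\{0,1\}$ for almost every $t$.

Let $\Omega^\#$ be the set whose slices are caps of measure $s(t)$ about a fixed pole. The last integral in \eqref{eq:slicing} is at least $\sP_1(\Omega^\#)$. Indeed, the two agree on any interval where $s$ is smooth with values in $(0,1)$, and the general case follows by mollification and lower semicontinuity. Under the map $(t,\theta)\mapsto e^t\theta$, the quantities $\sP_1$ and $\sV$ become Euclidean perimeter and volume, divided by those of the unit ball. The Euclidean isoperimetric inequality yields $\sP_1(\Omega^\#)^q\ge\sV(\Omega^\#)=\sV(\Omega)$.
\end{proof}

The range is optimal. For two small antipodal balls, $\sP_\beta^q/\sV$ tends to $(2/\beta^n)^{1/n}$.

\subsection{Proof of Theorem~\ref{thm:rigidity}}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
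Let $v$ be an even solution. Write $\sP(\tau)$ and $\sV(\tau)$ for the weighted perimeter and volume of $\{v<\tau\}$. This set is even, and it is bounded above in $t$ by \eqref{eq:ends}. The coarea formula and H\"older's inequality give
\[
 \int_\tau^{\tau+h}\sP(s)\,\d s
 \le\Big(\int_{\{\tau<v<\tau+h\}}|Dv|^N\Big)^{1/N}
 \Big(\frac{\sV(\tau+h)-\sV(\tau)}N\Big)^{n/N}.
\]
By \eqref{eq:layer}, it follows that $N\sP^q\le\sM^{1/n}\sV'$ almost everywhere. Also $\sM'=e^{-\lam\tau}\sV'$ almost everywhere. Hence $\lam e^{-\lam\tau}\sP^q\le(\sM^q)'$. The function $\sM^q$ increases from $0$ to $1$, so
\[
 \lam\int_\R e^{-\lam\tau}\sP(\tau)^q\,\d\tau\le1=\int_{\cC}\varrho
 =\lam\int_\R e^{-\lam\tau}\sV(\tau)\,\d\tau.
\]
Thus almost every sublevel set gives equality in Proposition~\ref{prop:cone}. Consequently $v$ is radial, and Lemma~\ref{lem:identities} applies.
\end{proof}

\section{The energy and compactness of solutions}\label{sec:energy}

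\subsection{The energy and a natural choice of scale}

Let $\d\mu=\varrho_0\,\d t\,\d\sigma$, a probability measure. Let $X$ be the reflexive Banach space of functions $\phi\in W^{1,N}_{loc}(\cC)$, modulo constants, for which
\[
 \|\phi\|=\|D_1\phi\|_{L^N(\cC)}+\|y^{(N-2)/2}D_1\phi\|_{L^2(\cC)}<\infty.
\]
Unless stated otherwise we use the representative with $\int\phi\,\d\mu=0$. We write $\bar\phi(t)=\int_{\Sn}\phi\,\d\sigma$ and $\Sigma_i=(i,i+1)\times\Sn$.

Trudinger's inequality and H\"older's inequality give
\begin{equation}\label{eq:slab}
 \ln\int_{\Sigma_i}e^{|g|}\le C\big(1+\|g\|_{W^{1,N}(\Sigma_i)}^N\big),\qquad
 |\bar\phi(t)-\bar\phi(0)|\le|t|^{1/q}\|\phi_t\|_{L^N}.
\end{equation}
Applying the Poincar\'e inequality on each $\Sigma_i$ and summing, we obtain, for every finite $p\ge1$,
\begin{equation}\label{eq:embedding}
 |\bar\phi(0)|+\Big(\int_{\cC}|\phi|^pe^{-|t|}\Big)^{1/p}\le C_p\|D\phi\|_{L^N},\qquad
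 \int_{\cC}e^{p|\phi|-|t|}\le C\big(p,\|D\phi\|_{L^N}\big).
\end{equation}
Note that $\varrho_0\le Ce^{-|t|}$. By the theorems of Rellich and Vitali, weak convergence in $X$ implies convergence of $\phi$ and of $e^{-\lam\phi}$ in every $L^p(\mu)$, $p<\infty$.

Define
\[
 E_\beta(\phi)=\int_{\cC}\cR(y\e,D\phi),\qquad
 S_\beta(\phi)=\int_{\cC}\big(a(y\e+D\phi)-a(y\e)\big)\cdot D\phi.
\]
The elementary inequalities for $a$ show that $E_\beta$ is strictly convex and of class $C^1$ on $X$, and that
\begin{equation}\label{eq:comparable}
 E_\beta(\phi)\asymp S_\beta(\phi)\asymp\int_{\cC}\big(|D\phi|^N+y^{N-2}|D\phi|^2\big).
\end{equation}
Let $\mu_\phi$ be the probability measure proportional to $e^{-\lam\phi}\mu$. We use the $C^1$ functionals
\begin{gather*}
 J_\beta(\phi)=E_\beta(\phi)-\int\phi\,\d\mu-\frac1\lam\ln\int e^{-\lam\phi}\,\d\mu,\\
 b(\phi)=\ln\frac{\int y\,\d\mu_\phi}{n\int(1-y)\,\d\mu_\phi},\qquad
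 K_\beta=J_\beta+b^2.
\end{gather*}
They do not depend on the representative, and they vanish at $\phi=0$.

Put $Z=y-1/q$. Then $b(\phi)$ is a smooth function of $\int Z\,\d\mu_\phi$ with positive derivative, and it vanishes exactly when this integral does. We call a solution \emph{normalized} if $\int_{\cC}Z\varrho=0$. Since $Z$ is strictly increasing and changes sign, every solution has exactly one normalized dilation. The only normalized radial solution is $v_0$.

\begin{lem}\label{lem:critical}
For $\phi\in X$ put $v=v_0+\phi$ and $\phi^s=v(\cdot+s,\cdot)-v_0$.
\begin{itemize}
\item[(i)] $J_\beta(\phi^s)=J_\beta(\phi)$ for all $s$, and $b(\phi^s)=0$ for exactly one $s$.
\item[(ii)] If $K_\beta'(\phi)=0$, then $b(\phi)=0$, and $v$ is a normalized solution after a constant is added.
\item[(iii)] If $v$ is a solution, then $\phi=v-v_0\in X$ and $S_\beta(\phi)=\int_{\cC}(\varrho_0-\varrho)\phi$.
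\end{itemize}
\end{lem}

\begin{proof}
(i) Integration by parts in the linear term of $\cR$, together with \eqref{eq:slab}, gives
\begin{equation}\label{eq:renormalized}
 \hat E(\phi):=E_\beta(\phi)-\int\phi\,\d\mu
 =\lim_{T\to\infty}\Big[\frac1N\int_{\{t<T\}}\big(|Dv|^N-y^N\big)-\bar\phi(T)\Big].
\end{equation}
Replace $\phi$ by $\phi^s$. Since $D\phi\in L^N$ and $y\to1$, both the integral and $\bar\phi(T)$ increase by $s+o(1)$. Hence $\hat E(\phi^s)=\hat E(\phi)-s/q$. The integral $\int e^{-\lam\phi}\,\d\mu=\int_{\cC}Ne^{Nt-\lam v}$ is multiplied by $e^{-Ns}$, so $J_\beta$ is unchanged. The measure $\mu_{\phi^s}$ is a translate of $\mu_\phi$, which gives the assertion on $b$.

(ii) Add a constant to $\phi$ so that $\varrho=Ne^{Nt-\lam v}$ is the density of $\mu_\phi$. Criticality means that $\hat E'(\phi)\psi+\int_{\cC}g\psi=0$ for all $\psi$, where
\[
 g=(1-2\lam b(\phi)h)\varrho,\qquad
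 h=\frac{y}{\int y\,\d\mu_\phi}-\frac{1-y}{\int(1-y)\,\d\mu_\phi}.
\]
Here $\int_{\cC}g=1$, and $\varrho,g\in L^1\cap L^q(\cC)$ by \eqref{eq:embedding}. By convexity, $\phi$ minimizes $\psi\mapsto\hat E(\psi)+\int_{\cC}g\psi$. Take $\psi=\phi^s$ and differentiate at $s=0$. This is allowed because $v_t\in L^\infty+L^N$, and it gives $\int_{\cC}gv_t=1/q$. On the other hand, $\lam\varrho v_t=N\varrho-\varrho_t$ in $L^1(\cC)$. An integration by parts yields
\[
 N=\lam\int_{\cC}gv_t=N-2\lam b(\phi)\int_{\cC}h'\varrho.
\]
Since $h'>0$, we get $b(\phi)=0$ and $g=\varrho$. Adding the equation for $v_0$ gives \eqref{eq:cylinder}. The corresponding $w$ lies in $W^{1,N}_{loc}(\RN)$ because $Dv\in L^N(\{t<T\})$ for every $T$.

(iii) Test the difference of the equations for $v$ and $v_0$ with $\phi\,\eta(t-T)$, where $\eta$ is a fixed cutoff equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$. The term containing $\eta'$ tends to zero as $T\to\infty$, by \eqref{eq:ends}. Now use \eqref{eq:comparable}.
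\end{proof}

\subsection{The second variation}

Let $\cH$ be the Hilbert space of $\psi\in H^1_{loc}(\cC)$ with $\int\psi\,\d\mu=0$ and
\[
 Q_\beta(\psi)=\int_{\cC}y^{N-2}\big(n\psi_t^2+\beta^{-2}|\nabla_\theta\psi|^2\big)<\infty.
\]
For almost every $\theta$,
\begin{equation}\label{eq:growth}
 |\psi(t,\theta)-\psi(0,\theta)|^2\le\omega(t)\int_\R y^{N-2}\psi_t^2\,\d t,\qquad
 \omega(t)=\Big|\int_0^ty(s)^{2-N}\,\d s\Big|.
\end{equation}
The product $\omega\varrho_0$ decays exponentially at both ends. Hence $\cH$ embeds compactly in $L^2(\mu)$.

The next lemma expresses the degeneracy at $\alpha=\alpha_k$ in the form we need. Let $\ell_k=k(k+N-2)$, so that $\ell_k=n(1+\alpha_k)^2$ for $k\ge2$.

\begin{lem}\label{lem:spectrum}
Let $\psi\in\cH$, and let $\psi_k$ be its component in the spherical harmonics of degree $k$. Then
\[
 Q_\beta(\psi)-\lam\int\psi^2\,\d\mu\ge\sum_{k\ge1}\Big(\frac{\ell_k}{\beta^2}-n\Big)\int_{\cC}y^{N-2}\psi_k^2.
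\]
Equality holds if and only if $\psi_0\in\R Z$ and, for each $k\ge1$, $\psi_k=ye^{-t}H_k(\theta)$ with $H_k$ a spherical harmonic of degree $k$.
\end{lem}

\begin{proof}
In the variable $y$, the radial part of $\mu$ is $ny^{n-1}\,\d y$, and $Q_\beta(\psi_0)=N\int_0^1y^n(1-y)(\partial_y\psi_0)^2\,\d y$. The orthonormal polynomials $p_i$ of this measure satisfy
\[
 -\partial_y\big(y^n(1-y)\partial_yp_i\big)=i(i+n)y^{n-1}p_i,
\]
and $p_1$ is a multiple of $Z$. Integration by parts against $\psi_0$ produces no boundary terms, by \eqref{eq:growth}. Bessel's inequality for $Q_\beta$ therefore gives
\[
 Q_\beta(\psi_0)\ge\sum_{i\ge1}q\,i(i+n)\Big(\int\psi_0p_i\,\d\mu\Big)^2.
\]
The coefficient equals $\lam$ for $i=1$ and is larger for $i\ge2$. This settles the radial part.

By \eqref{eq:v0}, the positive function $\chi=ye^{-t}$ satisfies $-n(y^{N-2}\chi')'+ny^{N-2}\chi=\lam\varrho_0\chi$. Consequently,
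\[
 n\int_\R y^{N-2}\big((f')^2+f^2\big)\,\d t-\lam\int_\R\varrho_0f^2\,\d t
 \ge n\int_\R y^{N-2}\chi^2\big|(f/\chi)'\big|^2\,\d t.
\]
This is an identity for compactly supported $f$. It extends by cutoff and lower semicontinuity to all $f$ for which the first integral is finite. The left-hand side vanishes for $f=\chi$. Apply this to the coefficients of each $\psi_k$, $k\ge1$.
\end{proof}

The quadratic form does not control the $L^N$ part of the norm. This is familiar from the stability theory of the $p$-Sobolev inequality~\cite{FZ}. The following lemma replaces a Taylor expansion.

\begin{lem}\label{lem:linearization}
Let $\beta_j\to\beta$, let $0\ne\phi_j\to0$ in $X$, and let $\var_j>0$ satisfy $\var_j^2\asymp E_{\beta_j}(\phi_j)$. Along a subsequence, $\phi_j/\var_j$ converges to some $\psi$ weakly in $\cH$ and strongly in $L^2(\mu)$, and
\begin{gather*}
 \liminf_{j\to\infty}\frac{2E_{\beta_j}(\phi_j)}{\var_j^2}\ge Q_\beta(\psi),\qquad
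 \liminf_{j\to\infty}\frac{S_{\beta_j}(\phi_j)}{\var_j^2}\ge Q_\beta(\psi),\\
 \frac1{\var_j^2}\ln\int e^{-\lam\phi_j}\,\d\mu\to\frac{\lam^2}2\int\psi^2\,\d\mu,\qquad
 \frac1{\var_j}\Big(\frac{\d\mu_{\phi_j}}{\d\mu}-1\Big)\to-\lam\psi\ \text{ in }\,L^2(\mu).
\end{gather*}
\end{lem}

\begin{proof}
The convergence of $\phi_j/\var_j$ follows from \eqref{eq:comparable} and the compact embedding. We may assume that $\phi_j$ and $D\phi_j$ tend to zero almost everywhere. By Taylor's formula, the integrands of $2E_{\beta_j}$ and $S_{\beta_j}$ have the form $A_jD\phi_j\cdot D\phi_j$. In both cases $A_j\ge0$ and
\[
 A_j\to y^{N-2}\big(\mathrm{Id}+(N-2)\e\otimes\e\big)\quad\text{ almost everywhere}.
\]
Egorov's theorem and weak lower semicontinuity on compact sets give the two lower bounds.

By \eqref{eq:embedding},
\[
 \int_{\{|\phi_j|>1\}}e^{2\lam|\phi_j|}\,\d\mu
 \le\int|\phi_j|^{2N}e^{2\lam|\phi_j|}\,\d\mu\le C\|D\phi_j\|_{L^N}^{2N}\le C\var_j^4.
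\]
On $\{|\phi_j|\le1\}$ we use Taylor's formula and the uniform integrability of $(\phi_j/\var_j)^2$. It follows that $(e^{-\lam\phi_j}-1)/\var_j\to-\lam\psi$ in $L^2(\mu)$ and that $(e^{-\lam\phi_j}-1+\lam\phi_j)/\var_j^2\to\lam^2\psi^2/2$ in $L^1(\mu)$. Since $\int\phi_j\,\d\mu=0$, the last two assertions follow.
\end{proof}

\subsection{Compactness modulo dilations}

We use two known results.
\begin{itemize}
\item[(A)] Let $-\Delta_Nw_j=h_je^{w_j}$ in a domain of $\RN$, where the continuous functions $h_j$ converge locally uniformly to $h>0$ and $\sup_j\int h_je^{w_j}\,\d x<\infty$. Then a subsequence is either locally bounded, or tends to $-\infty$ locally uniformly outside a finite, possibly empty, set $\{p_i\}$. In the second case $h_je^{w_j}\rightharpoonup M_0\sum_ik_i\delta_{p_i}$ locally, with positive integers $k_i$. See~\cite{AP,EM} for the alternative and~\cite{EL} for the quantization.
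\item[(B)] An $N$-harmonic function on $\RN\setminus\{0\}$ that is $O(1+|\ln|x||)$ is an affine function of $\ln|x|$. See~\cite{KV} and~\cite[Proposition~6.8]{CL}.
\end{itemize}
The use of (B) on long annuli of small mass follows~\cite[Section~3]{LTW}.

\begin{prop}\label{prop:compactness}
Let $v_j$ be normalized solutions with parameters $\beta_j\to\beta$ and densities $\varrho_j$. Along a subsequence, there are $C,T>0$ such that
\begin{equation}\label{eq:tails}
 \varrho_j\le Ce^{2t}\ \text{ for }\,t\le-T,\qquad \varrho_j\le Ce^{-t}\ \text{ for }\,t\ge T,
\end{equation}
and one of the following holds.
\begin{itemize}
\item[(a)] $v_j\to v$ in $C^1_{loc}(\cC)$, where $v$ is a normalized solution with parameter $\beta$. If $v=v_0$, then $v_j-v_0\to0$ in $X$.
\item[(b)] $\varrho_j\rightharpoonup\beta^{-n}\sum_ik_i\delta_{p_i}$, where $p_i\in\cC$ and the $k_i$ are positive integers with $\sum_ik_i=\beta^n$.
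\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1:} annuli of small mass.

We claim that for every $\eta>0$ there is $\var>0$ with the following property. If a solution, with $\beta$ in a fixed bounded range, satisfies $Y(t_0+1/\var)-Y(t_0-1/\var)<\var$, then
\begin{equation}\label{eq:neck}
 |Y(t_0)-s|+\max_{\{t=t_0\}}\big(|Dv-s\e|+\varrho\big)<\eta\quad\text{ for some }\,s\in\{0,1\}.
\end{equation}
Suppose not. After dilations, there are solutions $u_j$ that violate \eqref{eq:neck} at $t_0=0$, whose parameters converge, and whose densities tend to zero in $L^1_{loc}(\cC)$. By (A) in $\RN\setminus\{0\}$, the densities tend to zero locally uniformly.

Let $c$ be a median of $u_j$ on $\Sigma=(i,i+2)\times\Sn$. The functions $\min\{(u_j-c)_\pm,h\}$ vanish on at least half of $\Sigma$. By \eqref{eq:layer} and the Sobolev--Poincar\'e inequality, their $L^p(\Sigma)$ norms are at most $C_ph^{1/N}$. Thus
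\[
 |\{|u_j-c|>h\}\cap\Sigma|\le C_ph^{-pn/N}\quad\text{ for every finite }p.
\]
It follows that $\|u_j-c\|_{L^N(\Sigma)}\le C$, uniformly in $i$ and $j$. In particular, medians for consecutive $i$ differ by a bounded amount.

By the interior estimates of~\cite{Serrin,Tolksdorf}, a subsequence of $u_j$ converges in $C^1_{loc}(\cC)$ after constants are subtracted. The limit is $N$-harmonic and grows at most linearly in $|t|$. By (B) it equals $st+\mathrm{const}$. Passing to the limit in \eqref{eq:pohozaev}, we find that $s\ge0$, that the values $Y(0)$ tend to $s^n$, and that $Ns^N=Ns^n$. Hence $s\in\{0,1\}$, a contradiction.

\textbf{Step 2:} tightness and decay.

Let $Y_j$ be associated with $v_j$ as in Lemma~\ref{lem:identities}. By Helly's theorem we may assume that $Y_j$ converges pointwise to a nondecreasing function $Y_\infty$. Step~1, applied with $|t_0|$ large, shows that $Y_\infty(\pm\infty)\in\{0,1\}$. The normalization $\int_\R y\,\d Y_j=1/q$ excludes $Y_\infty\equiv0$ and $Y_\infty\equiv1$. Hence the densities $\varrho_j$ are tight.

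For a given small $\eta$, there is therefore $T$ such that \eqref{eq:neck} holds for all $v_j$, with $s=0$ when $t_0\le-T$ and with $s=1$ when $t_0\ge T$. Now $\partial_t\ln\varrho_j=N-\lam\partial_tv_j$, where $N>2$ and $N-\lam=-q<-1$. This gives \eqref{eq:tails}.

\textbf{Step 3:} the alternative.

Apply (A) in $\RN\setminus\{0\}$. In its second case, tightness and $M_\alpha=\beta^nM_0$ give (b). In its first case, a subsequence converges to some $v$ in $C^1_{loc}(\cC)$, and $\varrho_j\le Ce^{-|t|}$ on $\cC$. Let $\phi_j=v_j-v_0\in X$. Lemma~\ref{lem:critical}(iii), \eqref{eq:embedding}, and \eqref{eq:comparable} give
\[
 S_{\beta_j}(\phi_j)\le C\big\|e^{|t|/2}(\varrho_j-\varrho_0)\big\|_{L^2(\cC)}\,S_{\beta_j}(\phi_j)^{1/N}.
\]
Hence $\phi_j$ is bounded in $X$, and we can pass to the limit in \eqref{eq:cylinder} and in the normalization. If $v=v_0$, the $L^2$ norm above tends to zero by dominated convergence, so $\phi_j\to0$ in $X$.
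\end{proof}

\section{Nonradial solutions above the threshold}\label{sec:existence}

\subsection{Coercivity}

Let $\cO$ be the set of $\phi\in X$ such that $\phi(t,\cdot)$ is a nondecreasing function of $|\theta_N|$ for almost every $t$. It is a closed convex cone, and it is preserved by the maps $\phi\mapsto\phi^s$.

\begin{prop}\label{prop:coercive}
Let $\mathcal F=\cO$, or let $\mathcal F=\{\phi\in X:\|\nabla_\theta\phi\|_{L^N}\le\Lambda\}$ for some $\Lambda\ge0$. For every $\beta\ge1$ there are $c,C>0$ such that $K_\beta\ge cE_\beta-C$ on $\mathcal F$.
\end{prop}

\begin{proof}
Write $E=E_\beta(\phi)$.

\textbf{Step 1:} the nonradial part.

Let $g=\bar\phi-\phi$. We show that, for every $\var>0$,
\begin{equation}\label{eq:improved}
 \ln\int_{\Sigma_i}e^{\lam g}\le\var E+C_\var\quad\text{ for all }\,i\in\mathbb Z,\ \phi\in\mathcal F.
\end{equation}
The Poincar\'e inequality on $\Sn$ gives $\|g\|_{L^N}\le C\|\nabla_\theta\phi\|_{L^N}$, and $\|g_t\|_{L^N}\le2\|\phi_t\|_{L^N}$. Stretch $\Sigma_i$ in the $t$ direction by an integer factor $L$, and apply \eqref{eq:slab} on each of the $L$ resulting unit slabs. This gives
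\[
 \ln\int_{\Sigma_i}e^{\lam g}\le C\big(1+L^{1-N}\|\phi_t\|_{L^N}^N+L\|\nabla_\theta\phi\|_{L^N}^N\big).
\]
Taking $L$ large proves \eqref{eq:improved} for the second family.

If $\phi\in\cO$, the supremum of $g$ on $\Sigma_i$ equals its supremum on $\Sigma_i\cap\{|\theta_N|<1/2\}$. There $g$ is a $W^{1,N}$ function of the two variables $(t,\theta_N)$ on a rectangle. Since $N>2$, Morrey's inequality gives $g\le CE^{1/N}$, and \eqref{eq:improved} follows again.

\textbf{Step 2:} the radial part.

Let $E_\pm$ be the contribution of $\{\pm t>0\}$ to $E$. By Jensen's inequality, the integral of $\cR(y\e,\bar\phi'\e)$ over $\{\pm t>0\}$ is at most $E_\pm$. The Legendre transform of $\eta\mapsto\cR(y\e,\eta\e)$ is
\[
 \cR^*(y,\zeta)=\frac{|y^n+\zeta|^q-y^N}q-y\zeta.
\]
For $\kappa>0$, Young's inequality gives $\mp\bar\phi'\le\kappa\cR(y\e,\bar\phi'\e)+\kappa\cR^*(y,\mp1/\kappa)$. Integrating between $0$ and $t$, we get
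\begin{equation}\label{eq:radial-bound}
 -\lam\bar\phi(t)\le\lam|\bar\phi(0)|+\lam\kappa E_\pm+\big(\gamma_\pm(\kappa)+o(1)\big)|t|,\qquad\pm t>0.
\end{equation}
Here $o(1)$ is bounded, is independent of $\phi$, and tends to zero as $|t|\to\infty$, and
\[
 \gamma_+(\kappa)=\lam\kappa\,\cR^*(1,-1/\kappa),\qquad
 \gamma_-(\kappa)=\lam\kappa\,\cR^*(0,1/\kappa).
\]
Since $\cR^*(y,\cdot)$ is strictly convex and vanishes at zero, both $\gamma_\pm$ are continuous and strictly decreasing. Moreover, $\gamma_+(1)=q$ and $\gamma_-(1)=N$. These are the exponential decay rates of $\varrho_0$ at $+\infty$ and $-\infty$.

\textbf{Step 3:} the effect of the penalty.

Set $B_+=\int ye^{-\lam\phi}\,\d\mu$ and $B_-=\int(1-y)e^{-\lam\phi}\,\d\mu$. The factor $y$ increases the decay rate at $-\infty$ by $q$, and the factor $1-y$ does the same at $+\infty$. Fix $\delta\in(0,1/3)$ with $\gamma_\pm(1-3\delta)<\gamma_\pm(1)+q$.

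To estimate $B_\pm$, use \eqref{eq:radial-bound} with $\kappa=1+\delta$ on $\{\pm t>0\}$ and with $\kappa=1-3\delta$ on the other half of the cylinder. Then apply \eqref{eq:improved} on each $\Sigma_i$. The resulting series in $i$ converge. Since $|\bar\phi(0)|\le CE^{1/N}$, we obtain
\[
 \frac1\lam\ln B_\pm\le(1+\delta)E_\pm+(1-3\delta)E_\mp+\frac\delta2E+C.
\]
As $b=\ln(B_+/(nB_-))$, it follows that
\[
 \ln(B_++B_-)\le\frac{\ln B_++\ln B_-+|b|}2+C\le\lam\Big(1-\frac\delta2\Big)E+\frac{|b|}2+C.
\]
The term $b^2$ in $K_\beta$ absorbs $|b|$, and so $K_\beta(\phi)\ge\delta E/2-C$.
\end{proof}

\subsection{Minimizers above the first degenerate value}

\begin{prop}\label{prop:minimizer}
If $\alpha>\alpha_2$, there is a nonradial solution that depends only on $|x|$ and $|x_N|$.
\end{prop}

\begin{proof}
The function $\psi_*=ye^{-t}(\theta_N^2-1/N)$ is bounded and belongs to $\cO$. Dominated convergence and Lemma~\ref{lem:spectrum} give
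\[
 \lim_{s\downarrow0}\frac{2J_\beta(s\psi_*)}{s^2}
 =\Big(\frac{\ell_2}{\beta^2}-n\Big)\int_{\cC}y^{N-2}\psi_*^2<0.
\]
The functional $K_\beta$ is weakly lower semicontinuous. By Proposition~\ref{prop:coercive}, it attains its minimum on $\cO$ at some $\phi$. Lemma~\ref{lem:critical}(i) shows that $b(\phi)=0$ and that $\phi$ minimizes $J_\beta$ on $\cO$. In particular, $J_\beta(\phi)<0$. It remains to show that $\phi$ is a critical point on all of $X$.

Let $\varrho$ be the density of $\mu_\phi$, and let $\psi$ be the unique minimizer on $X$ of the strictly convex functional
\[
 \mathcal L(\psi)=E_\beta(\psi)+\int_{\cC}(\varrho-\varrho_0)\psi.
\]
By uniqueness, $\psi$ depends only on $t$ and $|\theta_N|$. We claim that $\psi\in\cO$.

For $T\in O(N)$, set $\psi_T(t,\theta)=\psi(t,T\theta)$, define $\varrho_T$ in the same way, and let $\Gamma=\{|\theta_N|<|(T\theta)_N|\}$. On $\Gamma$ we have $\varrho\ge\varrho_T$. For a smooth function of $(t,\theta_N^2)$, the difference with its composition with $T$ vanishes on $\partial\Gamma$. Approximating $\psi$ locally by such functions, we see that $\zeta=(\psi-\psi_T)_+\mathbf 1_\Gamma$ belongs to $X$, with $D\zeta=\mathbf 1_{\{\zeta>0\}}D(\psi-\psi_T)$. The Euler--Lagrange equations for $\psi$ and $\psi_T$ give
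\[
 \int_{\cC}\big(a(y\e+D\psi)-a(y\e+D\psi_T)\big)\cdot D\zeta=-\int_{\cC}(\varrho-\varrho_T)\zeta\le0.
\]
Hence $\zeta$ is constant. It vanishes on the complement of $\Gamma$, which has positive measure, so $\psi\le\psi_T$ on $\Gamma$. For almost every $t$ the function $\psi(t,\cdot)$ is continuous, because $N>n$. Letting $T$ run through a countable dense subset of $O(N)$ proves the claim.

Jensen's inequality for $\mu_\phi$ gives $J_\beta(\psi)-J_\beta(\phi)\le\mathcal L(\psi)-\mathcal L(\phi)$. The left-hand side is nonnegative, so $\phi$ also minimizes $\mathcal L$. Thus $J_\beta'(\phi)=\mathcal L'(\phi)=0$, and $K_\beta'(\phi)=0$ since $b(\phi)=0$. Lemma~\ref{lem:critical}(ii) gives a normalized solution. It is not radial because $\phi\ne0$.
\end{proof}

\subsection{Mountain-pass solutions}

Let $G\subset O(N)$ be a closed subgroup, and let $X_G$ be the space of $G$-invariant elements of $X$. Averaging test functions over $G$ shows that a critical point of $K_\beta$ on $X_G$ is critical on $X$. Consider the following conditions.
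\begin{itemize}
\item[(G1)] If there is a nonzero $G$-invariant spherical harmonic of degree $k\ge1$, then $\ell_k>n\beta^2$.
\item[(G2)] Some orbit of $G$ in $\Sn$ has fewer than $\beta^n$ points.
\item[(G3)] $\beta^n$ is not a sum of cardinalities of finite orbits of $G$ in $\Sn$, with repetitions allowed.
\end{itemize}

\begin{lem}\label{lem:geometry}
Under \textup{(G1)}, there are $c,\delta>0$ such that $K_\beta\ge cE_\beta$ on $X_G\cap\{E_\beta\le\delta\}$. Under \textup{(G2)}, both $J_\beta$ and $K_\beta$ are unbounded below on the $G$-invariant Lipschitz functions with compact support in $\cC$.
\end{lem}

\begin{proof}
If the first assertion fails, there are nonzero $\phi_j\in X_G$ with $\var_j^2:=2E_\beta(\phi_j)\to0$ and $\limsup K_\beta(\phi_j)/\var_j^2\le0$. Let $\psi$ be given by Lemma~\ref{lem:linearization}. It is $G$-invariant, and for some $c_1>0$,
\[
 Q_\beta(\psi)\le1\le\lam\int\psi^2\,\d\mu-c_1\Big(\int Z\psi\,\d\mu\Big)^2.
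\]
By Lemma~\ref{lem:spectrum} and (G1), this forces $\psi\in\R Z$ and $\int Z\psi\,\d\mu=0$. Then $\psi=0$, which contradicts the second inequality.

For the second assertion, let $\{\theta^1,\dots,\theta^k\}$ be an orbit with $k<\beta^n$. Let $d_i$ be the distance from $(0,\theta^i)$ in the metric $\d t^2+\beta^2\d\theta^2$. Fix a small $r_0>0$ and set
\[
 \phi_L=-\sum_{i=1}^k\min\big\{L,(\ln(r_0/d_i))_+\big\}.
\]
The Riemannian volume is $|\Sn|\beta^n\,\d t\,\d\sigma$. Therefore, as $L\to\infty$,
\[
 E_\beta(\phi_L)=\frac{kL}{N\beta^n}+O(1),\qquad
 \int\phi_L\,\d\mu=O(1),\qquad
 \ln\int e^{-\lam\phi_L}\,\d\mu\ge(\lam-N)L-O(1).
\]
Also $b(\phi_L)=O(1)$, since $\phi_L$ is supported in a fixed compact set. As $(\lam-N)/\lam=1/N$, we get $J_\beta(\phi_L)\le K_\beta(\phi_L)\le(k\beta^{-n}-1)L/N+O(1)\to-\infty$.
\end{proof}

\begin{prop}\label{prop:mountain}
Under \textup{(G1)--(G3)}, there is a nonradial $G$-invariant solution.
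\end{prop}

\begin{proof}
\textbf{Step 1:} the minimax values.

For $\gamma'<\gamma$, the convexity of $s\mapsto s^{N/2}$ gives
\begin{equation}\label{eq:monotone}
 K_{\gamma'}(\phi)-K_\gamma(\phi)\ge\frac{(\gamma')^{-N}-\gamma^{-N}}N\,\|\nabla_\theta\phi\|_{L^N}^N.
\end{equation}
Choose $\beta_0\in(1,\beta)$ for which (G2) still holds, and choose $\phi_*\in X_G$ with $K_{\beta_0}(\phi_*)<0$. For $\gamma\in[\beta_0,\beta]$, let $c(\gamma)$ be the infimum of $\max_\pi K_\gamma$ over all paths $\pi$ in $X_G$ from $0$ to $\phi_*$. By Lemma~\ref{lem:geometry}, every such path meets $\{E_\beta=\delta\}$. Hence \eqref{eq:monotone} shows that $c$ is nonincreasing and that $c(\gamma)\ge c(\beta)>0$.

\textbf{Step 2:} critical points for almost every parameter.

Let $c$ be differentiable at $\gamma\in(\beta_0,\beta)$. Take $h_j\downarrow0$ and paths $\pi_j$ on which $K_{\gamma-h_j}\le c(\gamma-h_j)+h_j\le c(\gamma)+Ch_j$. At the points of $\pi_j$ where $K_\gamma\ge c(\gamma)-h_j$, inequality \eqref{eq:monotone} bounds $\|\nabla_\theta\phi\|_{L^N}$ independently of $j$. By Proposition~\ref{prop:coercive}, these points lie in a fixed ball $\{\|\phi\|\le R\}$.

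Suppose that $\|K_\gamma'\|\ge\var$ on $\{\|\phi\|\le R+1,\ |K_\gamma-c(\gamma)|\le\var\}$ for some $\var>0$. The deformation lemma then gives a continuous map of $X_G$ that fixes the endpoints and does not increase $K_\gamma$. For some $\var'>0$, it sends $\{\|\phi\|\le R,\ K_\gamma\le c(\gamma)+\var'\}$ into $\{K_\gamma\le c(\gamma)-\var'\}$. For large $j$, the image of $\pi_j$ lies strictly below the level $c(\gamma)$, which is impossible. Hence there is a bounded Palais--Smale sequence $\phi_j$ at this level.

We may assume that $\phi_j\rightharpoonup\phi$. Put $v=v_0+\phi$ and $\zeta_j=\phi_j-\phi$. The compactness noted after \eqref{eq:embedding} gives $(E_\gamma'(\phi_j)-E_\gamma'(\phi))\zeta_j\to0$. By the strong monotonicity of $a$,
\[
 \int_{\cC}\big(|D\zeta_j|^N+|Dv|^{N-2}|D\zeta_j|^2\big)\to0.
\]
Since $y\le|Dv|+|D\phi|$, H\"older's inequality shows that $\zeta_j\to0$ in $X$. Thus $\phi$ is a critical point of $K_\gamma$ at the level $c(\gamma)$.

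\textbf{Step 3:} the given parameter.

By Step~2 and Lemma~\ref{lem:critical}(ii), there are normalized $G$-invariant solutions $v_j$ with parameters $\beta_j\uparrow\beta$ and $K_{\beta_j}(v_j-v_0)\ge c(\beta)$. Apply Proposition~\ref{prop:compactness}. In case (b) the limit measure is $G$-invariant, so $\beta^n$ is a sum of cardinalities of finite orbits. This is excluded by (G3). Hence (a) holds. The limit is not $v_0$, since otherwise $K_{\beta_j}(v_j-v_0)\to0$. Being normalized, it is not radial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
For $\alpha>\alpha_2$, Proposition~\ref{prop:minimizer} gives an even nonradial solution. In the remaining cases we choose a group for Proposition~\ref{prop:mountain}. Put $m=\beta^n>2$.

Suppose that $\alpha<\alpha_2$. Then (G1) holds for every group with no nonzero fixed vector. If $m$ is not an even integer, take $G=O(N-1)\times O(1)$. Its only finite orbit has two points, so (G2) and (G3) hold, and $-\mathrm{Id}\in G$.

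If $m$ is an even integer, then $N\ge4$, because $(1+\alpha_2)^n=3$ when $N=3$. Take $G=\mathbb Z_k\times O(N-2)$, where $\mathbb Z_k$ acts by rotations of $\R^2$. Every finite orbit has exactly $k$ points. Choose $k=m-2$ if $m\ge6$, and $k=3$ if $m=4$. Then $k<m$ and $k$ does not divide $m$, so (G2) and (G3) hold. For $m\ge6$ the group contains $-\mathrm{Id}$.

Finally, suppose that $\alpha=\alpha_2$ and $N\ge5$. Let $G$ be the symmetry group of a regular simplex centered at the origin. It acts irreducibly, so it has no nonzero invariant harmonic of degree one or two. This gives (G1). The number $m=(2+2/n)^{n/2}$ is not an integer, since the rational number $2+2/n$ is not. This gives (G3). For $n\ge4$, Bernoulli's inequality yields $m>\frac32\,2^{n/2}\ge n+2$. The vertices form an orbit with $n+2$ points, so (G2) holds.
\end{proof}

\section{Endpoint behavior and the sharp Onofri inequality}\label{sec:consequences}

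\subsection{Proof of Theorem~\ref{thm:endpoints}}

We begin with an observation used in both parts. Let $v_j$ be normalized nonradial solutions with $\beta_j\to\beta$, and suppose that $\phi_j=v_j-v_0\to0$ in $X$. Apply Lemma~\ref{lem:linearization} with $\var_j^2=S_{\beta_j}(\phi_j)$. By Lemma~\ref{lem:critical}(iii) and the normalization, the limit satisfies
\begin{equation}\label{eq:jacobi}
 Q_\beta(\psi)\le1=\lam\int\psi^2\,\d\mu,\qquad\int Z\psi\,\d\mu=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:endpoints}]
(i) Suppose that there are normalized nonradial solutions $v_j$ with $\beta_j>1$ and $\beta_j\to1$. Apply Proposition~\ref{prop:compactness}. By \eqref{eq:tails}, the identity \eqref{eq:balance} passes to the limit. In case (b) the limit measure is a single Dirac mass, which is incompatible with that identity.

In case (a) the limit corresponds to a solution $w$ of \eqref{maineq} with $\alpha=0$ and $\int_{\RN}x|x|^{-2}e^w\,\d x=0$. By~\cite{E18}, $w$ is a strictly decreasing function of $|x-x_0|$ for some $x_0$. If $x_0\ne0$, reflection in the hyperplane $x_0^\perp$ shows that $\int_{\RN}(x\cdot x_0)|x|^{-2}e^w\,\d x>0$. Hence $x_0=0$. The limit is therefore $v_0$, and $\phi_j\to0$ in $X$.

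Now \eqref{eq:jacobi} holds with $\beta=1$. Since $\ell_1=n$ and $\ell_k>n$ for $k\ge2$, Lemma~\ref{lem:spectrum} gives $\psi=ye^{-t}\,\xi\cdot\theta$ with $\xi\in\RN\setminus\{0\}$. On the other hand, \eqref{eq:balance} implies
\[
 \int e^{-t/\beta_j}\,\theta\,\frac1{\var_j}\Big(\frac{\d\mu_{\phi_j}}{\d\mu}-1\Big)\,\d\mu=0.
\]
We have $e^{-t/\beta_j}\to e^{-t}$ in $L^2(\mu)$, because $\varrho_0\le Ne^{Nt}$ and $N>2$. Lemma~\ref{lem:linearization} yields $\int e^{-t}\theta\psi\,\d\mu=0$. The scalar product with $\xi$ gives $\int ye^{-2t}(\xi\cdot\theta)^2\,\d\mu=0$, a contradiction.

(ii) Normalize the solutions and apply Proposition~\ref{prop:compactness} with $\beta^n=2$. In case (a) the limit is $v_0$, by Theorem~\ref{thm:rigidity}. We then obtain an even function $\psi$ satisfying \eqref{eq:jacobi}. Since $\alpha_*<\alpha_2$, Lemma~\ref{lem:spectrum} forces $\psi\in\R Z$, and hence $\psi=0$. This contradicts \eqref{eq:jacobi}. Thus (b) holds with $\sum_ik_i=2$. The limit measure is even, so it consists of two equal antipodal masses.
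\end{proof}

\subsection{Proof of Corollary~\ref{cor:onofri}}

\begin{proof}[Proof of Corollary~\ref{cor:onofri}]
In cylindrical variables $\nu_\alpha$ becomes $\mu$. With $\phi=-\varphi/\lam$, the right-hand side of \eqref{eq:onofri} minus the left-hand side equals $\lam J_\beta(\phi)$. If $\alpha>\alpha_*$, the group $\{\pm\mathrm{Id}\}$ satisfies (G2). Lemma~\ref{lem:geometry} and mollification show that this difference is unbounded below on even functions in $C_c^\infty(\RN)$.

Let $\alpha\le\alpha_*$. By Proposition~\ref{prop:coercive} with $\Lambda=0$, the functional $K_\beta$ attains its minimum among radial functions. A minimizer is a critical point, so it gives a normalized radial solution and must be zero. By Lemma~\ref{lem:critical}(i), $J_\beta\ge0$ on radial functions.

For even $\varphi\in C_c^\infty(\RN)$, let $v=v_0+\phi$. Let $v^*(t)$ be the nondecreasing function with $\sV(\{v^*<\tau\})=\sV(\{v<\tau\})$ for all $\tau$. Then $v^*=v=v_0$ for large $t$, and $\int_{\cC}e^{Nt-\lam v^*}=\int_{\cC}e^{Nt-\lam v}$. The sublevel sets of $v$ are even. The coarea proof of the P\'olya--Szeg\H{o} inequality therefore applies, with Proposition~\ref{prop:cone} as the isoperimetric inequality. It gives
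\[
 \int_{\{t<T\}}|Dv^*|^N\le\int_{\{t<T\}}|Dv|^N\quad\text{ for all large }T.
\]
By \eqref{eq:renormalized}, $J_\beta(\phi)\ge J_\beta(v^*-v_0)\ge0$.
\end{proof}

\end{document}
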